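# The three species monomer-monomer model in two and higher dimensions: exact phase boundaries near the edge of the phase diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three species monomer-monomer model in the reaction-controlled limit on $\mathbb Z^d$, $d\ge2$. In one dimension, simulations find a first-order line between two saturated phases, ending at a bicritical point inside the phase diagram. We prove that in every higher dimension the reactive phase instead reaches the edge of the diagram, and we find its boundary there to leading order. As $p_C\to0$ the boundary is $|p_A-p_B|\sim\kappa_dp_C$ for $d\ge3$, and $|p_A-p_B|\sim\kappa_2p_C/\ln^2(1/p_C)$ for $d=2$. Between these curves there is a reactive steady state, whose coverages and reaction rate we determine. Outside them the majority species saturates the lattice.

## I. Introduction

Lattice models of catalysis are among the simplest systems in which a fluctuating steady state competes with several absorbing states. The monomer-monomer model with two species has only a first-order transition between its two saturated phases, and its reaction-controlled limit is a solvable voter-type model [1]. Bassler and Browne showed by simulation that a third species produces a reactive phase, in both the adsorption-controlled [2] and the reaction-controlled [3] limits.

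In the reaction-controlled limit every site holds a monomer $A$, $B$ or $C$, and a bond is *active* if its ends hold different species. Each active bond reacts at rate one. Its two sites are then refilled independently with probabilities $p_A,p_B,p_C$. On the chain, Ref. [3] found that the line $p_A=p_B$ is first-order up to a bicritical point at $p_C=0.2015(5)$. Cluster approximations up to triplets placed that point on the edge $p_C=0$. It was left open which picture holds on a two-dimensional surface or in higher dimensions.

Rigorous results exist for related catalytic models with instantaneous reaction [4,5] or fast stirring [6]. The closest work concerns two-state perturbations of the voter model. Cox, Durrett and Perkins [7] obtained criteria for coexistence and takeover in $d\ge3$ from a reaction-diffusion limit. In $d=2$, Cox, Merle and Perkins [8] proved coexistence for a Lotka–Volterra model in a cusp with a squared logarithm. Cox and Perkins [9] treated monotone cancellative systems.

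We borrow from these papers the short-time comparison with a voter model, the role of three non-coalescing walks, and the use of a block construction [10]. Their theorems do not apply here. Our model has three states, updates two sites at once, and departs from voter dynamics by an amount of order one next to every $C$.

Write
$$\varepsilon=p_C,\qquad \Delta=p_A-p_B\ge0,\qquad \ell=\ln(1/\varepsilon),$$
and let $\gamma_d$ be the probability that simple random walk on $\mathbb Z^d$ never returns to its starting point. In Section III we define constants $0<\kappa_d<\infty$ through random walks. Put
$$\Delta_c=\kappa_d\,\varepsilon\quad(d\ge3),\qquad \Delta_c=\kappa_2\,\varepsilon/\ell^{2}\quad(d=2).$$

**Theorem.** *Let $d\ge2$, and let $\varepsilon\to0$ with $\Delta/\Delta_c\to\theta\in[0,\infty]$.*

*(i) If $\theta<1$, then for small $\varepsilon$ there is a translation-invariant steady state giving no weight to the saturated configurations. Its coverages of $A$ and $B$ tend to $(1\pm\theta)/2$. Its reaction rate per bond is asymptotic to*
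$$\frac{\gamma_d}{1+\gamma_d}(1-\theta^2)\quad(d\ge3),\qquad \frac{\pi}{\ell}(1-\theta^2)\quad(d=2).$$

*(ii) If $\theta>1$, then for small $\varepsilon$ the following holds for every translation-invariant initial law giving no weight to the all-$B$ and all-$C$ configurations. Almost surely, every site reacts finitely often and ends up holding an $A$.*

Section II derives the rate equations and removes the third species from them. Section III evaluates the remaining terms using coalescing walks. Section IV treats the saturated phase and Section V the reactive phase. Section VI summarizes the results.

Throughout, $K$ and $c$ are positive constants independent of $\varepsilon$. We assume $\Delta\le\varepsilon$, except in the first paragraph of the argument in Section IV.

## II. Mean Field Results and Exact Rate Equations

Let $s_x=1,-1,0$ when site $x$ holds $A,B,C$ respectively. Let $g_x$ indicate a $C$ at $x$, and let $D_{xy}$ indicate that $x$ and $y$ hold different species. Define
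$$\rho_x=\sum_{y\sim x}D_{xy},\qquad \beta_x=g_x\sum_{y\sim x}(1-g_y).$$
Call a bond *mixed* if exactly one of its ends holds a $C$. The generator $\mathcal L$ satisfies
$$\mathcal Ls_x=\sum_{y\sim x}D_{xy}(\Delta-s_x),\qquad \mathcal Lg_x=\varepsilon\rho_x-\beta_x.\tag{1}$$

In the site approximation the coverages obey $\dot x_A=2d\,[p_A(1-\sum_i x_i^2)-x_A(1-x_A)]$ and its permutations. The $A$-saturated state is then stable for $p_A>1/2$, that is, for $\Delta>\varepsilon$.

To go further we use the following identity, valid for any two sites:
$$D_{xy}s_x=\tfrac12(s_x-s_y)+\tfrac12(g_xs_y+g_ys_x).\tag{2}$$
Set $\mathcal Af(x)=\frac12\sum_{y\sim x}(f(y)-f(x))$ and $j_{xy}=\frac12(g_xs_y-g_ys_x)$. Then
$$\mathcal Ls_x=\mathcal As_x+\Delta\rho_x-g_x\sum_{y\sim x}s_y+\sum_{y\sim x}j_{xy}.\tag{3}$$
The current $j$ is antisymmetric and vanishes except on mixed bonds.

The third term in (3) is not pointwise small, so we remove it with a corrector. Let $\mathcal A^0$ generate the walk $\mathcal A$ with the bonds at the origin deleted. Start this walk at a uniformly chosen neighbour of the origin, and stop it at an independent exponential time of rate $2d$. The law $\omega$ of its final position has exponential tails and satisfies
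$$\sum_y\omega(y)(2d-\mathcal A^0)f(y)=\sum_{z\sim0}f(z).$$
Define $\Psi_x=g_x\sum_y\omega(y-x)s_y$.

For $y\neq0$, adding the contributions of the bonds at $0$ and at $y$, and using (2), gives
$$\mathcal L(g_0s_y)=g_0(\mathcal A^0-2d)s_y+\varepsilon\sum_{z\sim0,\,z\ne y}D_{0z}s_y+R^{(y)},$$
where
$$R^{(y)}=\sum_{z\sim0}g_0g_zs_y+g_0\sum_{z\sim y,\,z\ne0}\Big[\Delta D_{yz}-\tfrac12(g_ys_z+g_zs_y)\Big]+\varepsilon\Delta D_{0y}\mathbf 1_{y\sim0}.$$
Averaging over $\omega$ and subtracting from (3), we obtain the exact equation
$$\mathcal L(s_x-\Psi_x)=\mathcal As_x+\Gamma_x+\sum_{y\sim x}j_{xy}-R_x.\tag{4}$$
Here $R_x$ and $\Gamma_x$ are the translates of $R_0=\sum_y\omega(y)R^{(y)}$ and
$$\Gamma_0=\sum_{z\sim0}D_{0z}\Big(\Delta-\varepsilon\sum_{y\ne z}\omega(y)s_y\Big).$$

The remainder is of second order. Any lattice path from a $C$ to another species contains a site $w$ with $\beta_w\geq 1$. If $g_0g_zs_y\neq0$, the first such site on a path from $0$ to $y$ also has a $C$ as a neighbour. Applying these observations to each term of $R^{(y)}$ gives
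$$|R_x|\le K\sum_{u\ne v}e^{-c|u-x|-c|v-x|}\beta_ug_v+K\varepsilon\sum_ue^{-c|u-x|}\beta_u+K\varepsilon^2\rho_x.\tag{5}$$
For $u\ne v$, the same path argument bounds $\rho_ug_v+\rho_vg_u$ and gives, with $\ell^1$ distances,
$$\mathcal L(g_ug_v)\le-\beta_ug_v+K\varepsilon\sum_{|w-u|\le2|u-v|+1}\beta_w+\varepsilon^2\rho_u.\tag{6}$$

For a translation-invariant law, write $\rho(t)$ and $\beta(t)$ for the means of $\rho_0$ and $\beta_0$. Integrating (1) and (6), and inserting the result in (5), yields
$$\int_0^t\beta\le1+\varepsilon\int_0^t\rho,\qquad \int_0^tE|R_0|\le K\Big(1+\varepsilon^2\int_0^t\rho\Big).\tag{7}$$

## III. Coalescing Walks

Let $\mathcal V$ generate the following copying dynamics. Each bond rings at rate one, and each of its ends then independently copies one of the two ends, chosen uniformly. This is a voter model with stirring (compare [11]). On an $AB$ bond it agrees with $\mathcal L$ at $\varepsilon=\Delta=0$.

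Tracing copies backwards gives coalescing walkers. Each walker has generator $\mathcal A$, whose kernel we denote by $P_t$. The walkers move independently until two of them are adjacent. An adjacent pair coalesces within unit time with probability at least $c$.

Start walkers $X,X',X''$ at $0$, at a neighbour $z$ of $0$, and at a site of law $\omega$. Let $q_2(t)$ be the probability that $X_t\ne X_t'$. Let $q_3(t)$ be the probability that all three walkers are distinct at time $t$.

**Lemma 1.** *For $d\ge3$, $q_2(t)\to2\gamma_d/(1+\gamma_d)$ and $q_3(t)$ has a positive limit. For $d=2$, $q_2(t)\sim2\pi/\ln t$ and $(\ln t)^3q_3(t)$ has a finite positive limit.*

The constants in the Theorem are
$$\kappa_d=\lim_{t\to\infty}\frac{q_3(t)}{q_2(t)}\quad(d\ge3),\qquad \kappa_2=\lim_{t\to\infty}(\ln t)^2\,\frac{q_3(t)}{q_2(t)}.$$
For walkers that are independent until they meet, the planar asymptotics are Proposition 1.3 of [8]. We adapt its multiscale argument to our walkers.

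*Proof.* The difference $Z=X-X'$ jumps to each neighbour at rate one, with one exception. An attempted jump to $0$ succeeds only with probability $1/2$, and otherwise $Z$ stays put or changes sign.

For $d\ge3$, the limit $q$ of $q_2$ therefore solves $q=\gamma_d+(1-\gamma_d)q/2$. The limit of $q_3$ is positive by transience, since the three walkers can first move far apart.

Let $d=2$. The potential kernel $a$ of simple random walk equals $1$ at the neighbours of $0$, and $a(w)=\frac2\pi\ln|w|+O(1)$ [12]. Put $h(0)=0$, and $h=a+1$ elsewhere. Then $h(Z_t)$ is a martingale.

Write $\lambda=\ln t$ and stop this martingale at the radii $\sqrt t\,\lambda^{\pm1}$. By Chebyshev-type bounds, the probability that $Z$ stays unabsorbed inside the smaller radius until time $t$ is $O(\lambda^{-2})$. So is the probability that it reaches the larger radius by time $t$. Hence, for $0<|w|\le\sqrt t/\lambda$,
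$$\Pr\nolimits_w(Z_t\ne0)=\frac{\pi h(w)}{\lambda}\Big(1+O\Big(\frac{\ln\lambda}{\lambda}\Big)\Big)+O(\lambda^{-2}).\tag{8}$$
Since $h(z)=2$, this proves the statement about $q_2$.

Off the origin, $Z$ is a symmetric chain whose Dirichlet form dominates a multiple of that of simple random walk killed at $0$. Nash's inequality [13] gives $\Pr(Z_t=w)\le K/t$ for $w\ne0$. Call a triple *typical* at time $t$ if all its distances lie in $[\sqrt t\,\lambda^{-5},\sqrt t\,\lambda^5]$. The probability of a distinct but atypical triple is then $O(\lambda^{-10})$.

Run a typical triple until time $t'=te^{\sqrt\lambda}$. By (8), each pair coalesces with probability $\lambda^{-1/2}+O(\lambda^{-1}\ln\lambda)$.

We claim that two different pairs both coalesce with probability $O(1/\lambda)$. Let $S$ be the time elapsed until the first adjacency.

- The probability that $S\le t'-t$ is $O(\lambda^{-1/2})$, by (8).
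- The probability that $S\le t\lambda^{-15}$ is $O(\lambda^{-5})$, by Doob's inequality.
- The probability that $S>t\lambda^{-15}$ and the remaining walker is within $\sqrt t\,\lambda^{-10}$ of the adjacent pair is $O(\lambda^{-5})$. This follows from independence before $S$ and the bound $P_r\le K/r$.

Outside the last two events, (8) shows that the remaining walker goes on to meet either of the others with conditional probability $O(\lambda^{-1/2})$. This proves the claim.

Inclusion-exclusion now gives
$$q_3(t')=q_3(t)\big[1-3\lambda^{-1/2}+O(\lambda^{-1}\ln\lambda)\big]+O(\lambda^{-10}).$$
Thus $f(t)=(\ln t)^3q_3(t)$ satisfies
$$f(t')=f(t)[1+O(\lambda^{-1}\ln\lambda)]+O(\lambda^{-7}).$$
After $k$ iterations $\lambda$ is of order $k^2$, so the errors are summable and $f$ converges along this sequence. Monotonicity of $q_3$ gives the full limit.

For positivity, run the same recursion from a fixed triple with distances of order $\sqrt{t_0}$ at a large time $t_0$. Then $f$ starts at $(\ln t_0)^3$, which dominates the additive errors, so its limit is positive. Our walkers reach such a triple with positive probability. ∎

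From now on we use the time scales
$$\tau=\varepsilon^{-1}\ell^{-10},\qquad\sigma=\tau\ell^{-10},$$
and write $q_n=q_n(\tau)$. By Lemma 1,
$$\Delta_c\sim\varepsilon q_3/q_2,\qquad q_3\ge c\ell^{-3},\qquad q_n(\sigma)-q_n(\tau+1)=o(q_n).$$
Let $\mu_n(\mathbf x)$ be the probability that the first $n$ walkers are distinct and located at $\mathbf x$ at time $\tau$.

**Lemma 2.** *For $n=2,3$,*
$$\sum_{\mathbf x}\Big(1+\frac{|\mathbf x|}{\sqrt\tau}\Big)\Big|\mu_n(\mathbf x)-q_n\prod_iP_\tau(x_i)\Big|=o(q_n).$$

*Proof.* The probability that the walkers are distinct at time $\sigma$, and that two are adjacent at some time in $[\sigma,\tau]$, is at most $K[q_n(\sigma)-q_n(\tau+1)]=o(q_n)$. We may therefore continue them independently from time $\sigma$. Forgetting their displacement up to time $\sigma$ costs $O(\sqrt{\sigma/\tau})=o(q_n)$ in total variation. This proves the bound without the weight.

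Both measures have second moment at most $K(\sigma+\tau q_n(\sigma))\le K\tau q_n$. The weighted bound follows by Cauchy–Schwarz. ∎

We now apply the copying dynamics to $\Gamma$. Duality gives
$$e^{\tau\mathcal V}D_{0z}=\sum\mu_2(x,x')D_{xx'},$$
$$\sum_{y\ne z}\omega(y)\,e^{\tau\mathcal V}(D_{0z}s_y)=\sum\mu_3(x,x',x'')D_{xx'}s_{x''}+H+H'.\tag{9}$$
Trajectories on which $X$ and $X'$ coalesce first contribute nothing. The terms $H$ and $H'$ come from trajectories on which the first coalescence, at a time $S\le\tau$, joins $X''$ to $X$ or to $X'$. They correspond to the two terms of (2).

The term $H$ is an expectation over the walkers of
$$\pm\tfrac12\big[P_{\tau-S}s(X_S)-P_{\tau-S}s(X'_S)\big].$$
Its mean under any translation-invariant law is zero. For an arbitrary configuration, we split at $S=\sigma$ and use $\|\nabla P_r\|_1\le K/\sqrt r$ to get
$$|H|\le K\sqrt{\sigma/\tau}+q_3(\sigma)-q_3=o(q_3).$$
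The term $H'$ is bounded in absolute value by the probability that exactly one of $X_\tau,X'_\tau$ sits on a $C$.

Define
$$N^{-1}=d(\Delta q_2+\varepsilon q_3),\qquad F(u)=\frac{(1-u^2)(\theta-u)}{1+\theta},\qquad m=P_\tau s,$$
with $F(u)=1-u^2$ when $\theta=\infty$. Note that $c\le\varepsilon N\le K\ell^3$.

Two sites drawn independently from $P_\tau(\cdot-x)$ hold different species with probability $(1-m_x^2)/2+O(P_\tau g(x))$. Lemma 2 and (9) therefore give, uniformly over configurations,
$$e^{\tau\mathcal V}\Gamma_x=N^{-1}[F(m_x)+o(1)]+O(\varepsilon)\sum_{|y-x|\le1}P_\tau g(y).\tag{10}$$

Finally we compare $\mathcal V$ with $\mathcal L$. Their updates agree on inactive bonds, and differ by $O(\varepsilon)$ in total variation on $AB$ bonds. Let $\eta_t$ be the configuration and $\mathcal F_t$ the past. Let $f$ depend on at most three sites, with $|f|\le1$, and let $X^i$ be walkers started from those sites. Changing the species on a bond $e$ changes $e^{r\mathcal V}f$ by at most $2\sum_i\Pr(X^i_r\in e)$. Duhamel's formula then gives
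$$E\big|E[f(\eta_t)|\mathcal F_{t-\tau}]-e^{\tau\mathcal V}f(\eta_{t-\tau})\big|\le K\int_0^\tau\sum_{i,e}\Pr(X^i_r\in e)\,E\big[\varepsilon D_e+\mathbf 1_{e\text{ mixed}}\big](t-r)\,dr.\tag{11}$$

## IV. Saturated Phase

Let $\theta>1$ and let the initial law be translation invariant. We show that $\int_0^\infty\rho<\infty$. Each site then reacts finitely often. The limiting configuration has no active bond, so it is saturated by one species. If the initial law is ergodic, that species is deterministic, because it is a shift-invariant function of the initial state and of the independent clocks and adsorption choices.

First suppose $\Delta>\varepsilon$, that is, $p_A>1/2$. An active bond contains at most one $A$, so the coverage of $A$ increases at rate at least $(p_A-\frac12)\rho$. Hence $\rho$ is integrable. For an ergodic initial law other than all-$B$ or all-$C$, the coverage of $A$ is positive for $t>0$, so the final species is $A$. By ergodic decomposition this proves (ii) in this case.

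Now let $\Delta\le\varepsilon$. The point is to bound every error by a small multiple of $\rho$, however small $\rho$ may be. Fix $t\ge\tau$ and put
$$\phi(w)=ED_{0w}(t-\tau),\qquad J=\sum_wP_{2\tau}(w)\phi(w),\qquad I(t)=\int_{t-\tau}^t(\varepsilon\rho+\beta).$$

The function $\phi$ is subadditive. For $|w|\le\sqrt\tau$, average the inequality $\phi(w)\le\phi(v)+\phi(w-v)$ over $|v|\le\sqrt\tau$. The local central limit theorem gives $\phi(w)\le KJ$. Subadditivity extends this to
$$\phi(w)\le KJ(1+|w|/\sqrt\tau)\quad\text{for all }w.$$
By Lemma 2, therefore,
$$\sum_{\mathbf x}\mu_n(\mathbf x)\,\phi(x-x')=(1+o(1))\,q_nJ\qquad(n=2,3),$$
uniformly over all translation-invariant laws.

The probability that exactly one of two sites at distance $r$ holds a $C$ is at most $Kr\beta$. Thus $E|H'|\le K\sqrt\tau\,\beta(t-\tau)$. Since $EH=0$, (9) and (11) give
$$\rho(t)\ge(2d-o(1))\,q_2J-KI(t),$$
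$$\Big|\sum_{z\sim0}\sum_{y\ne z}\omega(y)E[D_{0z}s_y](t)\Big|\le(2d+o(1))\,q_3J+KI(t)+K\sqrt\tau\,\beta(t-\tau).$$
Eliminating $J$, we find
$$E\Gamma_0(t)\ge[\Delta-(1+o(1))\Delta_c]\,\rho(t)-K\varepsilon I(t)-K\varepsilon\sqrt\tau\,\beta(t-\tau).$$
The bracket is at least $c\Delta_c$, because $\theta>1$.

Now integrate the mean of (4) from $\tau$ to $t$. The diffusion and current terms have mean zero, and $|s_0-\Psi_0|\le1$. Using (7) and $\varepsilon\tau\le1$, we obtain
$$2\ge c\Delta_c\int_\tau^t\rho-K-K\varepsilon^2\tau\int_0^t\rho.$$
Since $\varepsilon^2\tau=\varepsilon\ell^{-10}=o(\Delta_c)$, the integral of $\rho$ is finite. We identify the final species at the end of Section V.

## V. Reactive Phase

Let $\theta\neq1$ and $u_*=\min(\theta,1)$. Changing $N$ by a factor $1+o(1)$, we may take $\sqrt N$ to be an integer.

Fix a small $\delta>0$. Let $Q=[-\sqrt N,\sqrt N]^d$ and $Q_i=Q+i\sqrt Ne_1$. Call a block *good* if its coverages of $A$ and $B$ are within $\delta$ of $(1\pm u_*)/2$. We take $\delta$ small enough that in a good block the coverage of $A$ is at least $1/4$ and that of $B$ is at least $(1-u_*)/4$.

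### A. One block

Let $\Lambda=[-L\sqrt N,L\sqrt N]^d$. In a *controlled process* on $\Lambda$, the bonds inside $\Lambda$ react as usual. Each bond from a site $x\in\Lambda$ to the outside is switched on or off by an arbitrary adapted control. While it is on, it refills $x$ at rate one. The true process restricted to $\Lambda$ is of this form. In evaluating functions of a controlled process, we place $A$ at all outside sites.

**Lemma 3.** *There are $T$ and $L$ with the following property. If $Q$ is good at time $0$ and $T'\in[T,3T]$, then $Q_{-1}$, $Q_0$ and $Q_1$ are all good at time $T'N$ with probability $1-o(1)$. The bound is uniform in the initial configuration, the control and $T'$.*

*Proof.* In Steps 1–4, $L\ge4$ and $T$ are arbitrary but fixed, and constants may depend on them.

*Step 1: the third species disappears.* Let $n$ be the number of $C$ monomers in $\Lambda$. Initially $n\le(1-c)|\Lambda|$. By the isoperimetric inequality for a cube, $\Lambda$ contains at least $cN^{-1/2}\min(n,|\Lambda|-n)$ mixed bonds. Each of them lowers $n$ by one at rate $(1-\varepsilon)^2$. Increases of $n$ have size at most two and total rate at most $K\varepsilon|\Lambda|$.

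Put $n_0=N^{-1/4}|\Lambda|$, and let $\zeta$ be the first time that $n>|\Lambda|-n_0$. Since $\varepsilon\ll N^{-3/4}$, before time $\zeta$ the drift of $2^n$ is at most
$$-c|\Lambda|N^{-3/4}\,2^n+K|\Lambda|\,2^{n_0}.$$
Optional stopping shows that $\Pr(\zeta\le3TN)$ is exponentially small in $|\Lambda|$. Integrating the drift gives
$$E[2^{n_t};t<\zeta]\le2^{|\Lambda|}e^{-c|\Lambda|N^{-3/4}t}+Kt|\Lambda|2^{n_0}.$$
As $\tau\gg N^{3/4}$, Markov's inequality at the level $2n_0$ yields
$$En_t\le3N^{-1/4}|\Lambda|\qquad(\tau\le t\le3TN).\tag{12}$$

*Step 2: the other species survive this transient.* Let $a_x$ indicate an $A$ at $x$. We have $D_{xy}(\frac12-a_x)\ge\frac12(a_y-a_x)$ and $p_A\geq\frac12-\varepsilon$. Hence $\mathcal La_x\ge\mathcal Aa_x-2d\varepsilon$. The same inequality holds for $B$.

Test these inequalities against $N^{-d/2}\varphi(x/\sqrt N)$, where $\varphi\ge0$ is smooth, equals one on $[-1,1]^d$, and is supported in $[-2,2]^d$. Up to time $2\tau$, the loss from the drift is $O(\tau/N+\varepsilon\tau)=o(1)$. The martingale has variance $O(\tau N^{-d/2})=o(1)$.

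Consequently any weak limit $u_0$ of the rescaled profile of $s$ at time $2\tau$ satisfies
$$\int_{[-2,2]^d}(1+u_0)\ge\alpha,\qquad\text{and, if }\theta<1,\qquad\int_{[-2,2]^d}(1-u_0)\ge\alpha.\tag{13}$$
Here $\alpha>0$ does not depend on $L$ or $T$.

*Step 3: error bounds.* Let $\Lambda'$ consist of the sites of $\Lambda$ at distance at least $\sqrt N$ from its boundary. Define
$$\|U\|=N^{-1-d/2}\int_{2\tau}^{3TN}\sum_{x\in\Lambda'}E|U_x(t)|\,dt.$$
Since $N/\tau\ge c\ell^{10}$, the kernels $\omega$ and $P_r$, $r\le\tau$, give weight smaller than any power of $\varepsilon$ to distances of order $\sqrt N$. Thus (4)–(6) and (11) hold near $\Lambda'$ for the controlled process, up to negligible errors.

Summing (1) over the interior of $\Lambda$ shows that the space-time average of $E\beta_x$ there is at most $K\varepsilon$. Together with (5), (6), (11) and (12), this gives
$$\|g\|\le KN^{-1/4},\qquad \|\rho\|\le K(q_2+\varepsilon\tau),\qquad N\|R\|\le K(N^{-1/4}+\varepsilon^2N)\to0.$$
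For the bound on $\rho$ we used $e^{\tau\mathcal V}D_{0z}\le q_2$.

Decompose
$$\Gamma_x(t)=N^{-1}F(m_x(t-\tau))+r_x(t)+\xi_x(t),\qquad \xi_x(t)=\Gamma_x(t)-E[\Gamma_x(t)|\mathcal F_{t-\tau}].$$
By (10)–(12),
$$N\|r\|\le o(1)+K\varepsilon N(\varepsilon\tau+N^{-1/4})\to0.$$
Also $|\xi|\le K\varepsilon$, and values of $\xi$ at times more than $\tau$ apart are orthogonal. So for deterministic weights with $\sum_x|w_t(x)|\le K$,
$$E\Big(\int\sum_xw_t(x)\xi_x(t)\,dt\Big)^2\le K\varepsilon^2N\tau\le K\ell^{-7}.$$

For weights supported in $\Lambda'$, (4) gives
$$d\sum_x w(s-\Psi)=\sum_x\Big[(\partial_tw+\mathcal Aw)s-(\partial_tw)\Psi+w\Big(\Gamma-R+\sum_yj_{xy}\Big)\Big]dt+dM.\tag{14}$$
The martingale $M$ jumps only when a bond $e$ reacts, and by at most $K\sum_x|w(x)|e^{-c\,\mathrm{dist}(x,e)}$.

Both weights used below satisfy
$$\|w\|_1\le K,\qquad\|\nabla w\|_1\le K\tau^{-1/2},\qquad\int\|\partial_tw\|_1\,dt\le K\ell.$$
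After summation by parts the current term is $O(\varepsilon N\tau^{-1/2})=o(1)$. The terms containing $\Psi$ vanish by (12), since $|\Psi|\le g$. The terms containing $R$, $r$ and $\xi$ vanish by the bounds above. For the second weight, these statements hold after averaging over its space-time centre.

*Step 4: the reaction-diffusion limit.* First take $w=N^{-d/2}\varphi(t/N,x/\sqrt N)$, with $\varphi$ smooth and compactly supported in space. The variance of $M$ is at most $KN^{1-d/2}\|\rho\|$. This tends to zero, also when $d=2$, because then $\|\rho\|=O(1/\ell)$. So the rescaled $s$ satisfies, up to $o(1)$, the weak form of
$$\partial_ts=\tfrac12\nabla^2s+F(m).$$

To pass to the limit in $F(m)$ we need strong compactness of $m$. Fix a small $b>0$. For a centre $(t,x)$, take
$$w_{t'}(y)=\chi(y/\sqrt N)\,P_{\tau+t-t'}(x-y),\qquad t-bN\le t'\le t,$$
where $\chi$ is a smooth cutoff equal to one on a neighbourhood of the compact set of centres considered. Then
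$$\|\partial_{t'}w+\mathcal Aw\|_1\le K/N+K[N(\tau+t-t')]^{-1/2}.$$
This term contributes $O(\sqrt b)$ to (14), and the term $F$ contributes $O(b)$. Averaged over centres, the variance of $M$ is at most
$$K\|\rho\|\int_0^{N}(\tau+t')^{-d/2}\,dt'.$$
This tends to zero. For $d=2$ it is $O(\ell^{-1}\ln\ell)$.

Hence, in mean $L^1$ over centres,
$$m_x(t)=P_{\tau+bN}(\chi s)(x,t-bN)+O(\sqrt b)+o(1).$$
Average this over $b\in[b_0,2b_0]$ and apply the local central limit theorem. The rescaled $m$ is then within $O(\sqrt{b_0})+o(1)$ of a space-time convolution of $\chi s$ with a fixed integrable kernel. Such convolutions of uniformly bounded functions form a relatively compact set in $L^1_{\rm loc}$. So the laws of $m$ are tight in $L^1_{\rm loc}$. Moreover $m-s\to0$ weakly, since $\tau/N\to0$.

Along any sequence of initial states, controls and times $T'$, we can therefore extract a subsequence on which $m$ converges in law. We can arrange that the profiles of $s$ at times $2\tau$ and $T'N$ converge jointly with it, in the weak topology. The limit $u$ satisfies $|u|\le1$ and
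$$\partial_tu=\tfrac12\nabla^2u+F(u)\quad\text{in }(-L+1,L-1)^d.\tag{15}$$
The two limiting profiles are its initial and final values, and the initial value obeys (13).

*Step 5: choice of $T$ and $L$.* We use the hair-trigger theorem of Aronson and Weinberger [14]. It states that if $f$ is $C^1$, $f(0)=f(v_*)=0$, $f'(0)>0$ and $f>0$ on $(0,v_*)$, then every nonzero solution of $\partial_tv=\frac12\nabla^2v+f(v)$ on $\mathbb R^d$ with values in $[0,v_*]$ tends to $v_*$ locally uniformly.

Consider (15) first on the whole space. By (13) and the inequality $\partial_t(1+u)\ge\frac12\nabla^2u-K(1+u)$, the function $1+u$ dominates at time one a fixed nonzero bump depending only on $\alpha$. The theorem and the comparison principle give a $T$ such that $u\ge u_*-\delta/2$ on $[-2,2]^d$ for all $t\ge T$. If $\theta<1$, the same argument for $1-u$ gives $u\le u_*+\delta/2$. If $\theta>1$, this upper bound is trivial.

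A solution in the box differs from a whole-space solution with the same initial data by at most $2e^{KT}$ times the probability that Brownian motion leaves the box by time $3T$. Here $K$ depends only on $F$. For large $L$ we thus have
$$|u-u_*|<\delta\quad\text{on }[T,3T]\times[-2,2]^d.\tag{16}$$
Together with (12), this proves the lemma. ∎

### B. Many blocks

Distant blocks are not independent, but their failure probabilities still multiply. Take translates $\Lambda_i$ of $\Lambda$ such that no bond touches two of them. Let $v_i(t,\eta)$ be the largest probability, over all controls, that $Q_{i-1}$ or $Q_{i+1}$ is not good at time $TN$, given the state of $\Lambda_i$ at time $t$.

This function solves the finite dynamic programming system $\partial_tv_i+\max_k\mathcal L^kv_i=0$, where $k$ ranges over the settings of the boundary bonds. For the true process, therefore, $(\partial_t+\mathcal L)v_i\le0$. No reaction changes two of the $v_i$, so $\prod_iv_i$ is a supermartingale. If all the $Q_i$ are initially good, the probability that all of them fail is at most $\prod_iv_i(0,\eta_0)$.

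For $i+n$ even, call $(i,n)$ *closed* if $Q_i$ is good at time $nTN$ but $Q_{i-1}$ or $Q_{i+1}$ is not good at time $(n+1)TN$. Call two sites *separated* if they have different $n$ or if $|i-i'|>2L+2$. By Lemma 3, the product bound and the Markov property, any $k$ mutually separated sites are all closed with probability at most $\upsilon^k$, where $\upsilon=o(1)$.

Goodness propagates along oriented paths of sites that are not closed, and we apply the standard contour argument [10]. If no such path joins $(0,0)$ to $(0,2n)$, a self-avoiding dual path separates these points within the diamond between them. At least half of its steps cross an edge leaving a closed site.

A separating path of length $k$ starts within distance $Kk$ of one of the two tips of the diamond. There are thus at most $Kk3^k$ such paths, and each forces $ck$ separated closed sites. The total probability is at most $\sum_kKk3^k\upsilon^{ck}=o(1)$, uniformly in $n$.

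One further application of Lemma 3 covers intermediate times. We conclude that for every initial configuration in which $Q$ is good,
$$\inf_{t\ge TN}\Pr(Q\text{ is good at time }t)\ge1-o(1).\tag{17}$$

### C. Proof of the Theorem

Let $\theta<1$. Start from the product law with coverages $(1\pm\theta)/2$ of $A$ and $B$, so that $Q$ is good with probability $1-o(1)$. Any limit point of the time-averaged laws is translation invariant and stationary. By (17), it gives probability $1-o(1)$ to $Q$ being good.

The saturated configurations are not good, so they carry weight $o(1)$. They are absorbing, so removing their weight and normalizing leaves a steady state $\nu$. Its coverages are within $\delta+o(1)$ of $(1\pm\theta)/2$.

Apply Steps 1–5 to the stationary process. By (12) and (16), $E_\nu g_0=o(1)$ and $E_\nu|m_0-\theta|\le\delta+o(1)$. Stationarity in (1) gives $\beta=\varepsilon\rho$, so the right side of (11) is $O(\varepsilon\tau)=o(q_2)$. Lemma 2 now gives
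$$E_\nu D_{0z}=q_2\Big[\frac{1-\theta^2}{2}+O(\delta)+o(1)\Big].$$
Letting $\delta\to0$ sufficiently slowly and inserting Lemma 1 proves (i).

Let $\theta>1$. By ergodic decomposition we may assume that the initial law is ergodic and is neither all-$B$ nor all-$C$. Section IV shows that the lattice is eventually saturated by a deterministic species.

With positive probability, a finite sequence of reactions that adsorb only $A$ fills $Q$ with $A$ by time one. By (17), the probability that $Q$ is good then stays bounded away from zero at all late times. A good block contains an $A$, so the final species is $A$. This proves (ii). ∎

## VI. Summary

We have determined, to leading order, the phase boundary of the reaction-controlled three species model near the edge $p_C=0$ in every dimension $d\ge2$. An arbitrarily small amount of the third species sustains a reactive state at $p_A=p_B$. The first-order line found on the chain [3] is therefore absent near the edge, and the two saturated phases meet at $(p_A,p_B,p_C)=(\frac12,\frac12,0)$. On the scale $\Delta_c$, the coverages of our steady state vary linearly across the reactive window, and its reaction rate vanishes linearly at both ends.

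Mean field theory thus puts the bicritical points in the right place for $d\ge2$, but gives the wrong width for the reactive phase. For $d\ge3$ the slope $\kappa_d$ is the probability that the third walker avoids the other two, given that those two never coalesce. It is strictly below the mean field value $1$, since the third walker starts at $z$ with positive probability. It tends to $1$ as $d\to\infty$, because
$$1-\kappa_d\le\frac{1/(2d)+2(1-\gamma_d)}{q_2(\infty)}.$$
In two dimensions the wedge closes to a cusp. The crossover exponent in $\Delta_c\propto p_C^{\phi}$ is $\phi=1$ for all $d\ge2$, with a correction $\ln^{-2}(1/p_C)$ in the plane.

The proof does not cover $d=1$, where the evidence for the phase diagram of [3] cited here remains numerical. It also leaves undecided a window of width $o(\Delta_c)$ around the boundary, and so does not determine the critical exponents at fixed $p_C$.
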